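\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of critical Sobolev ill-posedness\\ for the $2D$ Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the $2D$ Euler equations exhibit norm inflation and instantaneous loss of regularity for vorticity in $H^1\cap L^\infty$. Both statements follow from one lower bound on the vorticity gradient, expressed through the averages of an odd-odd initial vorticity over dyadic squares. Its proof uses a Taylor expansion of the Biot--Savart kernel and three differential inequalities along particle trajectories. The datum which leaves $H^1$ is explicit, and lies in all the critical spaces $W^{s,2/s}$ with $1\le s<2$.
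\end{abstract}

\section{Introduction and the Main Statement}

The vorticity of an ideal incompressible fluid on $\T^2=[-1,1)^2$ obeys
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
By Yudovich's theorem \cite{Y,MP}, each mean-zero $\omega_0\in L^\infty(\T^2)$ gives rise to a unique global solution with bounded vorticity. Its velocity is continuous, and log-Lipschitz in space. The flow maps, defined by
\[
\frac{d}{dt}\Phi(t,x)=u(t,\Phi(t,x)),\qquad \Phi(0,x)=x,
\]
are area-preserving homeomorphisms, and $\omega(t,\Phi(t,x))=\omega_0(x)$. This is the only result about \eqref{eq:Euler} that we shall take from the literature.

Regularity in $H^s$ is propagated when $s>1$. Bourgain and Li \cite{BL} discovered that this fails at $s=1$. We prove their result in the form given to it by Elgindi and Jeong \cite{EJ}. The first statement is norm inflation.

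\begin{theorem}\label{thm:inflation}
Given $\epsilon>0$, one can find $\omega_0\in C^\infty(\T^2)$ and $t\in(0,\epsilon)$ with
\[
\|\omega_0\|_{H^1\cap L^\infty}<\epsilon,\qquad \operatorname{supp}\omega_0\subset B_0(\epsilon),\qquad \|\omega(t,\cdot)\|_{H^1}>\epsilon^{-1}.
\]
\end{theorem}

The second is instantaneous loss of regularity.

\begin{theorem}\label{thm:loss}
There is a function $\omega_0\in L^\infty(\T^2)$, smooth outside the origin, which belongs to $W^{s,p}(\T^2)$ whenever $1\le s<2$ and $sp=2$, and whose solution satisfies
\[
\esssup_{0<t\le t_0}\|\omega(t,\cdot)\|_{W^{s,p}}=\esssup_{0<t\le t_0}\|\omega(t,\cdot)\|_{H^1}=+\infty
\]
for all such $s,p$ and all $t_0>0$.
\end{theorem}

In \cite{EJ}, escape from $H^1$ is proved for $1\le s<6/5$, with a datum depending on $s$. The larger range costs nothing here. The endpoint $s=2$ is different: on the plane, $W^{2,1}$ regularity of the vorticity is propagated, by work of Cozzi--Harrison \cite{CH} and Danchin--Jeong \cite{DJ}.

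The mechanism is the one found in \cite{BL}. Vorticity with odd-odd symmetry, spread over many scales, creates a strong hyperbolic flow near the origin. The difficulty is that this flow also flattens the vorticity which creates it, and so weakens itself. Bourgain and Li show that the flow map must nevertheless have a large gradient somewhere. They then insert a high-frequency perturbation at that place, and patch together infinitely many such solutions. Elgindi and Jeong replace these steps by the Key Lemma of Kiselev--\v{S}ver\'ak \cite{KS} and Zlato\v{s} \cite{Z}, H\"older estimates for the flow, and a dichotomy on the angular width of the vorticity, carried out separately for the two theorems. Jeong and Yoneda \cite{JY} obtain quantitative bounds on the deformation by following dyadic bubbles one at a time, by induction on the scale. Jeong and Kim \cite{JK1,JK2} develop this approach for SQG and for the Euler equations in higher dimensions, proving that the bubbles remain ordered and that each is stable on its own time scale.

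Our proof has no perturbation or patching step, no dichotomy, and no induction on scales. It rests on two choices. First, we follow a single number, the stretching factor accumulated at one fixed radius, and stop when it reaches a prescribed value $M$. With enough vorticity at larger scales, this happens before time $M^{-3}$. Errors of size $M^2$ are harmless on so short an interval, so a crude expansion of the velocity suffices, and the shapes and relative positions of the bubbles never matter. Second, we make occasional bubbles much taller than their neighbors. A single squeezed bubble then produces the growth, and no sharp rate is needed.

Several ingredients are borrowed. The dyadic bubbles come from \cite{BL}. So does the idea behind Step 2 below, that the hyperbolic flow can weaken only by a power of the deformation it has already produced. Lemma \ref{lem:velocity} is a weak form of the Key Lemma and is not new (compare \cite{E,JY}); we include its short proof. Step 4 is an elementary version of the use of Hardy's inequality in \cite{JK1,JK2}.

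\begin{nota}
We write $Q=(0,1)^2$ and $Q_j=(2^{-j},2^{1-j})^2\subset Q$ for $j\ge1$. The ball of radius $r$ about the origin is $B_0(r)$, and $|f|_p$ is the $L^p$ norm of $f$. Components of vectors carry subscripts. The positive constants $c,C$, and those implicit in $O(\cdot)$, are absolute unless a dependence is indicated. The norm of a function in a space to which it does not belong is $+\infty$.
\end{nota}

\section{Proof of Theorem \ref{thm:inflation}}

Call a vorticity \emph{admissible} if it is odd in each variable and takes values in $[0,1]$ on $Q$. Oddness is preserved in time, by uniqueness. Together with periodicity, it forces $u_i=0$ on the lines $x_i\in\{0,\pm1\}$. Hence the flow fixes the origin and maps $Q$ onto itself, and admissible data have admissible solutions.

For an admissible $\omega$, the strength of the hyperbolic flow at radius $r$ is measured by
\[
I(r)=\frac4\pi\int_{Q\cap\{|y|\ge r\}}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy\ \ge0 .
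\]
Since $0\le\omega\le1$ on $Q$, integration in polar coordinates gives
\begin{equation}\label{eq:mono}
0\le I(r)-I(R)\le\ln(R/r),\qquad 0<r\le R.
\end{equation}

\begin{lemma}\label{lem:velocity}
If $\omega$ is admissible, then for all $x\in Q$,
\begin{equation}\label{eq:velocity}
u(x)=I(|x|)\,(x_1,-x_2)+O(|x|).
\end{equation}
\end{lemma}

\begin{proof}
For $|x|>1/2$, both $u(x)$ and $I(|x|)$ are $O(1)$, so let $|x|\le1/2$. On $(-2,2)^2$, the periodic Biot--Savart kernel differs from $K(z)=(-z_2,z_1)/(2\pi|z|^2)$ by a smooth function. As $u(0)=0$,
\[
u(x)=\int_{[-1,1]^2}\big(K(x-y)-K(-y)\big)\,\omega(y)\,dy+O(|x|).
\]
The disc $|y|<2|x|$ contributes $O(|x|)$, because $|K(z)|\le C/|z|$. Outside this disc, Taylor's formula gives
\[
K(x-y)-K(-y)=\frac{1}{2\pi|y|^4}
\begin{pmatrix}2y_1y_2&y_2^2-y_1^2\\ y_2^2-y_1^2&-2y_1y_2\end{pmatrix}x
+O\Big(\frac{|x|^2}{|y|^3}\Big),
\]
and the remainder again contributes $O(|x|)$. The off-diagonal entries integrate to zero against $\omega$, by oddness. The diagonal ones give $I(2|x|)(x_1,-x_2)$. Finally, $I(2|x|)=I(|x|)+O(1)$ by \eqref{eq:mono}.
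\end{proof}

The next estimate contains all the dynamics needed for both theorems.

\begin{prop}\label{prop:main}
There is an absolute constant $M_0$ with the following property. Let $\omega_0$ be admissible, and let $m_j$ be its average over $Q_j$. If $M\ge M_0$ and $m_1+\dots+m_n\ge M^8$, then
\[
\esssup_{0<t<M^{-3}}|\partial_2\omega(t,\cdot)|_2\ \ge\ \frac{m_nM}{3}.
\]
\end{prop}

\begin{proof}
Write $I(t,r)$ for the integral associated with $\omega(t,\cdot)$, and set
\[
\rho=2^{-n},\qquad \Lambda(t)=\exp\int_0^tI(\tau,\rho)\,d\tau .
\]
The function $\Lambda$ is continuous and nondecreasing, with $\Lambda(0)=1$. Let $T>0$ be the largest time in $[0,M^{-3}]$ for which $\Lambda(T)\le M$. Throughout the proof, $0\le t\le T$ and $M$ is large.

\medskip
\noindent\textbf{Step 1. Particles stay close to hyperbolas.}
Let $x\in Q_j$ with $j\le n$, and put $X(t)=\Phi(t,x)$. We claim that
\begin{equation}\label{eq:hyperbola}
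|X|\le 3M\,2^{-j},\qquad X_1X_2\ge\tfrac12\,4^{-j}.
\end{equation}
Whenever $|X|\ge\rho$, \eqref{eq:velocity} and \eqref{eq:mono} give
\[
\frac{d}{dt}\ln|X|\le I(t,|X|)+C\le I(t,\rho)+C .
\]
Note that $|x|\ge\rho$. If $|X(t)|>|x|$, we integrate from the last earlier time at which $|X|=|x|$, and obtain $|X(t)|\le e^{Ct}\Lambda(t)|x|$. This is also true if $|X(t)|\le|x|$. Since $|x|\le 2\sqrt2\cdot2^{-j}$ and $t\le M^{-3}$, the first bound in \eqref{eq:hyperbola} follows.

In the derivative of $X_1X_2$, the main term of \eqref{eq:velocity} cancels, so
\[
\Big|\frac{d}{dt}(X_1X_2)\Big|\le C|X|^2\le CM^2\,4^{-j}.
\]
As $x_1x_2\ge4^{-j}$ and $t\le M^{-3}$, the second bound follows. It implies $|X|^2\ge2X_1X_2\ge4^{-j}$, so that $|X|\ge\rho$ on all of $[0,T]$.

\medskip
\noindent\textbf{Step 2. The stretching factor reaches $M$.}
The sets $\Phi(t,Q_j)$, $j\le n$, are disjoint and lie in $Q\cap\{|y|\ge\rho\}$. Changing variables by the flow and using \eqref{eq:hyperbola},
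\[
I(t,\rho)\ge\frac4\pi\sum_{j=1}^n\int_{Q_j}\frac{X_1X_2}{|X|^4}\,\omega_0(x)\,dx
\ge\frac{c}{M^4}\sum_{j=1}^nm_j\ge cM^4 .
\]
Thus $cM^4T\le\ln\Lambda(T)\le\ln M$, which forces $T<M^{-3}$. By the definition of $T$, we conclude that $\Lambda(T)=M$.

\medskip
\noindent\textbf{Step 3. The square $Q_n$ is flattened.}
Now let $x\in Q_n$. By Step 1, we have $\rho\le|X|\le3M\rho$ and $|X|/X_2\le|X|^2/(X_1X_2)\le18M^2$. Hence \eqref{eq:velocity} and \eqref{eq:mono} yield
\[
\frac{d}{dt}\ln X_2\le-I(t,\rho)+\ln(3M)+CM^2 .
\]
Since $x_2\le2\rho$ and $t\le M^{-3}$, we get $X_2(t)\le3\rho/\Lambda(t)$. In other words, $\Phi(t,Q_n)$ lies in the strip
\[
S=(0,1)\times(0,\delta],\qquad \delta=3\rho/\Lambda(t).
\]
Here $\delta<1$, because $n\ge M^8$.

\medskip
\noindent\textbf{Step 4. Flattening forces a large gradient.}
Suppose that $\partial_2\omega(t,\cdot)\in L^2$. On almost every vertical line, $\omega(t,\cdot)$ is absolutely continuous and odd, so it vanishes at $y_2=0$. The Cauchy--Schwarz inequality on these lines gives $\int_S\omega^2\le\delta^2|\partial_2\omega|_2^2$. Since $Q_n$ has area $\rho^2$ and the flow preserves area,
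\[
m_n^2\rho^2\le\int_{Q_n}\omega_0^2\,dx\le\int_S\omega(t,y)^2\,dy\le\frac{9\rho^2}{\Lambda(t)^2}\,|\partial_2\omega(t,\cdot)|_2^2 .
\]
Therefore $|\partial_2\omega(t,\cdot)|_2\ge m_n\Lambda(t)/3$ for every $t\in[0,T]$. As $\Lambda(t)\to M$ when $t\uparrow T$, the proposition is proved.
\end{proof}

It remains to choose the data. Fix $\varphi\in C_c^\infty(\R^2)$, odd in each variable, whose restriction to the positive quadrant is supported in $(1,2)^2$, takes values in $[0,1]$, and has integral $\kappa>0$. For $k\ge1$ let $n_k=2^{2^k}$, and define
\[
a_j=\begin{cases}1/k&\text{if } j=n_k \text{ for some } k,\\ 1/j&\text{otherwise.}\end{cases}
\]
Then $1/j\le a_j\le1$, and $(a_j)\in\ell^p$ for every $p>1$. For $2\le N\le L\le\infty$, set
\begin{equation}\label{eq:data}
\omega_0(x)=\sum_{j=N}^{L}a_j\,\varphi(2^jx),\qquad x\in[-1,1)^2 .
\end{equation}
The summands have disjoint supports, and $|\nabla\varphi|_2$ is invariant under dilations. So $\omega_0$ is admissible, and
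\begin{equation}\label{eq:small}
\operatorname{supp}\omega_0\subset B_0(2^{2-N}),\qquad
\|\omega_0\|_{H^1\cap L^\infty}\le C_\varphi\Big(\sum_{j\ge N}a_j^2\Big)^{1/2}.
\end{equation}
Its averages are $m_j=\kappa a_j$ for $N\le j\le L$. If $k$ is large, depending only on $N$ and $\kappa$, and if $L\ge n_k$, then
\[
m_1+\dots+m_{n_k}\ge\kappa\ln(n_k/N)=\kappa\,(2^k\ln2-\ln N)\ge k^{16}.
\]
For such $k$ and $L$, Proposition \ref{prop:main} with $n=n_k$ and $M=k^2$ gives
\begin{equation}\label{eq:growth}
\esssup_{0<t<k^{-6}}\|\omega(t,\cdot)\|_{H^1}\ge\frac{\kappa k}{3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inflation}]
By \eqref{eq:small}, we can fix $N$ so that, for every $L$, the datum is supported in $B_0(\epsilon)$ and has norm less than $\epsilon$ in $H^1\cap L^\infty$. Next take $k$ large enough for \eqref{eq:growth}, with $k^{-6}<\epsilon$ and $\kappa k/3>\epsilon^{-1}$, and put $L=n_k$. The sum \eqref{eq:data} is finite, hence smooth, and \eqref{eq:growth} provides the required time.
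\end{proof}

\section{Proof of Theorem \ref{thm:loss}}

We now use the infinite sum in \eqref{eq:data}. The only new point is its regularity. For $1\le s<2$ and $p=2/s\in(1,2]$, recall that the Besov space $B^s_{p,p}(\R^2)$ has the norm
\[
|f|_p+\left(\int_{\R^2}\big(|h|^{-s}\,|D_hf|_p\big)^p\,\frac{dh}{|h|^2}\right)^{1/p},
\qquad D_hf=f(\cdot+h)-2f+f(\cdot-h).
\]
It equals $H^1$ when $s=1$, and the Sobolev--Slobodeckij space when $1<s<2$. Since $p\le2$, it also embeds in the Bessel potential space of the same indices; see \cite[Chapter V, \S5]{St}. Thus the proof below applies to either of the usual definitions of $W^{s,p}$.

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Take $L=\infty$ and any $N\ge2$ in \eqref{eq:data}. Then $\omega_0$ is bounded, and it is smooth outside the origin, where the sum is locally finite. Now \eqref{eq:growth} holds for all large $k$ with this one datum. Letting $k\to\infty$ shows that the essential supremum of $\|\omega(t,\cdot)\|_{H^1}$ over $(0,t_0]$ is infinite for every $t_0>0$. The same follows for $W^{s,p}$, by the Sobolev embedding $W^{s,p}\subset H^1$.

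To see that $\omega_0\in W^{s,p}$, we may work on $\R^2$, since $\omega_0$ is supported in $[-\frac12,\frac12]^2$. We have $|D_h\varphi|_p\le C_\varphi\min(1,|h|^2)$. For $l\in\mathbb Z$ and $2^{-l-1}<|h|\le2^{-l}$, scaling and the relation $sp=2$ give
\[
|h|^{-s}\,|D_h\omega_0|_p\le C_\varphi\sum_{j\ge N}a_j\,2^{(l-j)s}\min(1,4^{j-l})
\le C_\varphi\sum_{j\ge N}a_j\,2^{-(2-s)|j-l|}.
\]
Each of these annuli has measure $2\pi\ln2$ with respect to $|h|^{-2}dh$. Young's inequality for convolutions on $\mathbb Z$ therefore yields
\begin{equation}\label{eq:Besov}
\|\omega_0\|_{B^s_{p,p}}\le C_{s,\varphi}\Big(\sum_{j\ge N}a_j^p\Big)^{1/p}<\infty .
\end{equation}
This completes the proof.
\end{proof}

\begin{rem}
The bounds \eqref{eq:small} and \eqref{eq:Besov} hold for all $L$. By increasing $N$, the data in both theorems can thus be given arbitrarily small support and arbitrarily small norm in $L^\infty\cap W^{s,2/s}$, for any fixed $1\le s<2$.
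\end{rem}

\section{An Open Problem}

Proposition \ref{prop:main} trades sharpness for simplicity. For monotone amplitudes $a_j=j^{-\alpha}$ with $1/2<\alpha<1$, it gives only a lower bound of order $n^{(1-9\alpha)/8}$, which tends to zero. This is why we raised the amplitudes along the sequence $n_k$. The finer analysis of \cite{EJ} treats a continuous analogue of these monotone data for $1/2<\alpha<3/5$. We do not know a necessary and sufficient condition on a nonnegative sequence $(a_j)\in\ell^2$ for the solution with datum $\sum_ja_j\varphi(2^jx)$ to remain bounded in $H^1$ for a short time.

\end{document}
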